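# Holomorphic self-maps of spaces of points in general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m\ge2$ and $n\ge m+3$. We show that every holomorphic self-map of the space of $n$ unordered points in general position in $\mathbb P^m$ or $\mathbb C^m$ is either tame or has its image in one projective equivalence class. We also show that every strictly equivariant holomorphic self-map of the ordered space is tame. This settles three problems left open by Feler.

## 1. Introduction

Throughout, $m\ge 2$, $n\ge m+3$, and $X$ is $\mathbb P^m=\mathbb{CP}^m$ or $\mathbb C^m$. Let $G_X$ be $\mathrm{PGL}_{m+1}(\mathbb C)$ in the first case and the affine group in the second. Let $\mathcal E^n(X)$ be the space of $q=(q_1,\dots,q_n)\in X^n$ with no $m+1$ points on a hyperplane. The symmetric group $\mathfrak S_n$ acts freely on it, with quotient $\mathcal C^n(X)$.

A self-map $f$ of $\mathcal E^n(X)$ is *strictly equivariant* if $f(\sigma q)=\alpha(\sigma)f(q)$ for some $\alpha\in\operatorname{Aut}\mathfrak S_n$. It is *tame* if $f(q)=\sigma\tau(q)q$ for a fixed permutation $\sigma$ and an $\mathfrak S_n$-invariant holomorphic map $\tau:\mathcal E^n(X)\to G_X$.

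A self-map $F$ of $\mathcal C^n(X)$ is *tame* if $F(\xi)=\tau(\xi)\xi$ for a holomorphic map $\tau:\mathcal C^n(X)\to G_X$. We call a map between configuration spaces *degenerate* if all configurations in its image are projectively equivalent.

### Previous results

In dimension one, Lin [L] classified the holomorphic self-maps of the unordered configuration spaces for $n\ge5$. For configurations in $\mathbb C$, maps that change the number of points were studied further by Chen and Salter [CS], and classified for $n\ge5$ by De Pool, Huxford, Minahan and Schillewaert [DHMS].

For $m\ge2$, the best result known to us is due to Feler.

**Theorem** ([F, Theorem 1.4]). *Suppose $n\ne2m+2$. Every strictly equivariant holomorphic self-map of $\mathcal E^n(\mathbb P^m)$ is tame. Every such self-map of $\mathcal E^n(\mathbb C^m)$ is quasitame: it has the form above, with $\tau$ allowed to take values in $\mathrm{PGL}_{m+1}(\mathbb C)$.*

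Feler left three problems open [F, Remarks 1.6 and 1.7]:

- the case $n=2m+2$;
- whether quasitame maps are tame;
- his original goal, the description of the self-maps of $\mathcal C^n(X)$ without assuming that they lift to strictly equivariant maps.

### New results

Theorem A solves the first two problems, and Theorem B solves the third.

**Theorem A.** *For all $m\ge2$ and $n\ge m+3$, and for both choices of $X$, every strictly equivariant holomorphic self-map of $\mathcal E^n(X)$ is tame.*

**Theorem B.** *Let $m\ge2$ and $n\ge m+3$.*

1. *Every holomorphic self-map of $\mathcal C^n(X)$ is either tame or degenerate. In particular, every holomorphic automorphism is tame.*
2. *If $n\ge2m+1$, the image of every degenerate holomorphic self-map of $\mathcal C^n(\mathbb C^m)$ lies in one orbit of the affine group. This fails whenever $n\le 2m$.*
3. *Let $X'$ be $\mathbb P^{m'}$ or $\mathbb C^{m'}$, where $m'\ge1$, and let $m'+3\le k<n$. Every holomorphic map $\mathcal C^n(X)\to\mathcal C^k(X')$ is degenerate.*

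For $m<n\le m+2$ all configurations are projectively equivalent, so (1) covers the whole nontrivial range.

The group theory needed for Theorem B is the following result on the vector braid groups of Moulton [M].

**Theorem C.** *Let $\Gamma=\pi_1(\mathcal C^n(X))$ and $P=\pi_1(\mathcal E^n(X))$. The commutator subgroup $\Gamma'$ is perfect. Every homomorphism from $\Gamma$ onto a nonabelian group of order at most $n!$ has kernel $P$.*

The overall strategy is Lin's: lift the map using fundamental groups, then pull back functions omitting two values. Those functions were determined by Feler. We add three ingredients: a Chern class obstruction to an equivariant Gale transform (§4), a rigidity statement for the hyperplane at infinity (§5), and a generating set of $\Gamma$ consisting of braids and one further element (§6).

## 2. Preliminaries

### 2.1. Minors, cross ratios and the Gale transform

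Put $r=m+1$ and $[n]=\{1,\dots,n\}$. Thus $r\ge3$ and $n\ge r+2\ge5$.

Represent a configuration by an $r\times n$ matrix whose columns are homogeneous coordinates of its points. For an $r$-subset $I\subset[n]$, let $\Delta_I$ be the corresponding minor.

For $q\in(\mathbb C^m)^n$ we use the columns $(1,q_i)$, and write $R(q)\subset\mathbb C^n$ for the row space. The $\Delta_I$ are then pairwise nonproportional homogeneous polynomials. They are irreducible, being generic $m\times m$ determinants in differences of the $q_i$.

Let $V_I(t)$ be the Vandermonde determinant of $(t_i)_{i\in I}$, and let $h_j$ be the complete homogeneous symmetric polynomial of degree $j$. We use the classical identity

$$\det(t_i^a)_{a\in\Lambda_j,\ i\in I}=V_I(t)\,h_j\big((t_i)_{i\in I}\big),\qquad \Lambda_j=\{0,\dots,r-2\}\cup\{r-1+j\}.\tag{2.1}$$

In particular, put $t_I=\sum_{i\in I}t_i$ and define $\Phi:\mathbb C^n\times\mathbb C\to(\mathbb C^m)^n$ by

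$$\Phi(t,z)_i=(t_i,\dots,t_i^{m-1},\ t_i^{m+1}-zt_i^m).$$

Then

$$\Delta_I(\Phi(t,z))=V_I(t)\,(t_I-z).\tag{2.2}$$

For an $(r-2)$-subset $S\subset[n]$ and distinct $a,b,c,d\notin S$, define the *cross ratio*

$$[S|abcd]=\frac{\Delta_{Sab}\,\Delta_{Scd}}{\Delta_{Sac}\,\Delta_{Sbd}},$$

with columns in the indicated order. It is an ordinary cross ratio of $q_a,q_b,q_c,q_d$ after projection from the span of the $q_i$, $i\in S$. It is projectively invariant, its image is $\mathbb C\setminus\{0,1\}$, and

$$1-[S|abcd]=\frac{\Delta_{Sad}\,\Delta_{Sbc}}{\Delta_{Sac}\,\Delta_{Sbd}}.$$

Its *type* is the ordered partition $(S,Q,T)$ of $[n]$ with $Q=\{a,b,c,d\}$. By unique factorization, the function determines its type. The six cross ratios of a given type form one orbit of the group $\mathfrak A\cong\mathfrak S_3$ generated by $z\mapsto1/z$ and $z\mapsto1-z$.

A unique projective transformation, depending holomorphically on $q$, takes $q_1,\dots,q_{r+1}$ to the standard projective frame. After this normalization, the ratios of the coordinates of the other points are cross ratios. Hence *two ordered configurations with the same cross ratios differ by a unique projective transformation, which depends holomorphically on them.* This also holds in dimension one.

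Suppose $n=2r$, and let $R$ be the row space of a matrix representing $q$. An $r\times n$ matrix with row space $R^\perp$, for the standard bilinear form, represents a *Gale transform* $q^*$ of $q$ (see [EP]). The Gale transforms of $q$ form one projective orbit, which depends only on the orbit of $q$.

Complementary minors of the two matrices agree up to fixed signs and a common nonzero factor. So $q^*\in\mathcal E^n(\mathbb P^m)$, and for each type $(S,Q,T)$,

$$[S|abcd](q^*)=[T|abcd](q).\tag{2.3}$$

Indeed, the two sides agree up to a constant sign. The sign is $+$ because the left side omits $1$ while the right side attains $-1$.

### 2.2. Borel's lemma

The following is a form of a classical lemma of Borel (compare [G]). We include the usual Wronskian proof.

**Lemma 2.1.** *Let $Y$ be a smooth connected quasi-projective variety. Let $b_1,\dots,b_s$ be nonzero regular functions, and let $\psi_1,\dots,\psi_s$ be holomorphic functions whose pairwise differences are nonconstant. Then the $b_ie^{\psi_i}$ are linearly independent over $\mathbb C$.*

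*Proof.* Restrict to a curve through a general point in a general direction. We may then assume that $Y$ is a compact Riemann surface minus finitely many points, and that the $b_i$ have no zeros.

Suppose there is a linear relation. Take a minimal one and divide by one of its terms. After renaming, we obtain $g_1+\dots+g_l=1$, where the $g_i=b_ie^{\psi_i}$ are linearly independent and the $\psi_i$ are nonconstant.

Near a puncture, choose a coordinate $z$ with the puncture at $\infty$. Write $\psi_i=\Psi_i+O(1/z)$ with $\Psi_i$ entire. Let $\mathsf m(\rho,g)$ be the mean of $\log^+|g|$ on $|z|=\rho$, and put $\mathsf T(\rho)=\max_i\mathsf m(\rho,e^{\Psi_i})$. Each $g_ie^{-\Psi_i}$ is meromorphic at $\infty$. So the lemma on the logarithmic derivative [H] gives

$$\mathsf m(\rho,g_i^{(k)}/g_i)=O(\log^+\mathsf T(\rho)+\log\rho)$$

for $\rho$ outside a set of finite measure.

Differentiate the relation $l-1$ times and apply Cramer's rule. This gives $g_i=W_i/W$, where $W=\det(g_i^{(k)}/g_i)\not\equiv0$ and the $W_i$ are cofactors. The mean of $\log|W|$ is convex in $\log\rho$, so $\mathsf m(\rho,1/W)\le\mathsf m(\rho,W)+O(\log\rho)$.

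It follows that $\mathsf T=O(\log^+\mathsf T+\log\rho)$, and hence $\mathsf T=O(\log\rho)$, along an unbounded sequence of radii. This forces each $\Psi_i$ to be constant. Thus the $\psi_i$ extend holomorphically across all punctures and are constant, a contradiction. ∎

Call a function $c\prod_I\Delta_I^{e_I}$, with $c\ne0$ and $e_I\in\mathbb Z$, a *monomial*. The winding-number classes of the $\Delta_I$ form a basis of $H^1(\mathcal E^n(\mathbb C^m);\mathbb Z)$. So every nowhere vanishing holomorphic function on $\mathcal E^n(\mathbb C^m)$ is a monomial times some $e^\psi$.

In a vanishing sum of such functions, group the terms according to $\psi$ modulo constants. By Lemma 2.1 each group sums to zero, so no group is a single term. We obtain:

**Corollary 2.2.** *If nowhere vanishing holomorphic functions on $\mathcal E^n(\mathbb C^m)$ satisfy $g_1+\dots+g_s=0$, then for each $i$ there is $j\ne i$ such that $g_i/g_j$ is a monomial.*

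### 2.3. Functions omitting two values

The next lemma is Feler's [F, Theorem 3.3]. We give a different, shorter proof.

**Lemma 2.3.** *Every nonconstant holomorphic function $\lambda:\mathcal E^n(X)\to\mathbb C\setminus\{0,1\}$ is a cross ratio.*

*Proof.* By density we may take $X=\mathbb C^m$. By Corollary 2.2, both $\lambda$ and $1-\lambda$ are monomials. Hence $\lambda=-F_1/F_2$, where $F_1+F_2+F_3=0$ and the $F_i$ are pairwise coprime monomials with nonnegative exponents. Being homogeneous, they have the same positive degree.

Let $\mathcal F_i$ be the family of sets $I$ with $\Delta_I\mid F_i$. The three families are nonempty and disjoint. For $I,J$ in two different families, we claim:

- (a) $|I\cap J|=r-1$;
- (b) the third family has a member containing $I\cap J$;
- (c) the third family has a member contained in $I\cup J$.

Wherever two of the $F_i$ vanish, so does the third. We apply this at three kinds of points.

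For (a), suppose $|I\cap J|\le r-2$, and take $(t,z)$ general subject to $z=t_I=t_J$. The $t_i$ are distinct, and $z\ne t_K$ for $K\ne I,J$. By (2.2), only $\Delta_I$ and $\Delta_J$ vanish at $\Phi(t,z)$, which is impossible.

Put $U=I\cap J$. For (b), start from a configuration in general position. Move one point $q_i$, $i\in U$, to a general point of the span of the other points indexed by $U$. Then $\Delta_K=0$ exactly when $K\supset U$. Indeed, if $i\in K\not\supset U$, placing $q_i$ at some $q_j$ with $j\in U\setminus K$ gives $\Delta_K\neq0$.

For (c), instead move the two points indexed by $(I\cup J)\setminus U$ to general points of the hyperplane spanned by the points indexed by $U$. Then $\Delta_K=0$ exactly when $K\subset I\cup J$. Indeed, for any other $K$, the moved points belonging to $K$ can be placed at distinct points indexed by $U\setminus K$.

By (a) and (c), we may choose notation so that $Sab\in\mathcal F_1$, $Sac\in\mathcal F_2$ and $Sbc\in\mathcal F_3$. By (b), $Sad\in\mathcal F_3$ for a new index $d$. Applying (b) to $Sac$ and $Sbc$ gives $Scx\in\mathcal F_1$ with $x\ne a,b$. Applying (a) to $Scx$ and $Sad$ gives $x=d$. Likewise $Sbd\in\mathcal F_2$.

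An $r$-set meeting both $Sac$ and $Sbd$ in $r-1$ elements is one of $Sab,Scd,Sad,Sbc$. By (a) and symmetry, therefore,

$$\mathcal F_1=\{Sab,Scd\},\qquad\mathcal F_2=\{Sac,Sbd\},\qquad\mathcal F_3=\{Sad,Sbc\}.$$

Fix independent points $q_i$, $i\in S$. Since $S\ne\emptyset$, the columns $a,b,c,d$ project to arbitrary vectors in the two-dimensional quotient by the columns in $S$. The $F_i$ are multihomogeneous in these four vectors and sum to zero, so they have the same multidegree. Hence all six exponents equal one number $e\geq1$.

With $z=[S|abcd]$, the relation now reads $c_1z^e+c_2+c_3(1-z)^e=0$, with all $c_i\ne0$. The coefficient of $z$ forces $e=1$. Then $c_1=-c_2$, so $\lambda=z$. ∎

## 3. A dichotomy for equivariant maps

**Proposition 3.1.** *Let $f$ be a strictly equivariant holomorphic self-map of $\mathcal E^n(X)$. After composition with a permutation, $f$ commutes with $\mathfrak S_n$, and one of the following holds:*

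- (I) *$f(q)=\tau(q)q$ for an $\mathfrak S_n$-invariant holomorphic map $\tau:\mathcal E^n(X)\to\mathrm{PGL}_r(\mathbb C)$;*
- (II) *$n=2r$, and $f(q)$ is a Gale transform of $q$ for every $q$.*

*Proof.* Fix $\lambda=[S|abcd]$, of type $(S,Q,T)$, and let $H\subset\mathfrak S_n$ be the stabilizer of this ordered partition. For $\sigma\in H$ we have $\lambda(\sigma q)=g_\sigma(\lambda(q))$ with $g_\sigma\in\mathfrak A$. The permutations of $Q$ give all elements of $\mathfrak A$. The function $\lambda'=\lambda\circ f$ satisfies

$$\lambda'(\alpha^{-1}(\sigma)q)=g_\sigma(\lambda'(q))\qquad(\sigma\in H).\tag{3.1}$$

Since $\mathfrak A$ has no common fixed point, $\lambda'$ is nonconstant. By Lemma 2.3 it is a cross ratio, of some type $(S',Q',T')$. By (3.1), the group $\alpha^{-1}(H)$ preserves each of $S',Q',T'$.

If $\alpha$ were outer, then $n=6$ and $\alpha^{-1}$ would take a 3-cycle in $H$ to a product of two disjoint 3-cycles. Such a product preserves no 4-subset. So $\alpha$ is inner, and after composing $f$ with a permutation we may assume $\alpha=\mathrm{id}$.

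Now each of $S,Q,T$ lies in one of $S',Q',T'$. The permutations of $Q$ act nontrivially on $\lambda'$, so $Q=Q'$. Since $|S'|=|S|\ge1$, either $S'=S$ or $S'=T$. The second possibility requires $n=2r$.

Write $\lambda'=g([S'|abcd])$ with $g\in\mathfrak A$. Permutations of $Q$ transform $[S'|abcd]$ by the same elements $g_\sigma$ as they do $\lambda$. So (3.1) says that $g$ is central in $\mathfrak A$, whence $g=1$.

The group $\mathfrak S_n$ is transitive on the symbols $[S|abcd]$. Therefore either $f$ preserves every cross ratio, or $[S|abcd]\circ f=[T|abcd]$ for every symbol. By §2.1 and (2.3), the second case is (II).

In the first case, $f(q)=\tau(q)q$ for a unique holomorphic $\tau$. Uniqueness and the identity $\tau(\sigma q)\sigma q=\sigma f(q)=\tau(q)\sigma q$ show that $\tau$ is invariant. ∎

## 4. Theorem A for projective space

When $n=2r$, the Gale transform is an $\mathfrak S_n$-equivariant involution of the set of projective orbits. We show that it has no equivariant lift to configurations, even a continuous one. With Proposition 3.1, this proves Theorem A for $X=\mathbb P^m$.

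**Proposition 4.1.** *Let $n=2r$ with $r\ge3$. No continuous self-map $f$ of $\mathcal E^n(\mathbb P^m)$ commutes with $\mathfrak S_n$ and sends every $q$ to a Gale transform of $q$.*

*Proof.* Suppose that $f$ exists.

**Step 1: a degree.** Define $\varphi_q:\mathrm{PGL}_r\to\mathrm{PGL}_r$ by

$$f(gq)=\varphi_q(g)f(q).$$

This is continuous in $(q,g)$, and $\varphi_q(1)=1$. Lift it to $\tilde\varphi_q:\mathrm{SL}_r\to\mathrm{SL}_r$ with $\tilde\varphi_q(1)=1$. The lift acts on $H^3(\mathrm{SL}_r;\mathbb Z)\cong\mathbb Z$ by an integer $\delta$. Since $\mathcal E^n(\mathbb P^m)$ is connected, $\delta$ is independent of $q$.

**Step 2: symmetric configurations constrain $\delta$.** Let $N>1$ divide $n-1=2r-1$, so that $N$ is coprime to $2r$. Put $\zeta=e^{2\pi i/N}$. For a set $\Lambda$ of $r$ integers, put

$$\kappa(\Lambda)=r\sum_{a\in\Lambda}a^2-\Big(\sum_{a\in\Lambda}a\Big)^2.$$

Suppose a permutation $\theta$ satisfies $\theta q=Aq$ and $\theta f(q)=A'f(q)$. Suppose that $A$ and $A'$ are diagonalizable, with eigenvalues $(\zeta^a)_{a\in\Lambda}$ and $(\zeta^a)_{a\in\Lambda'}$. We claim that

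$$\kappa(\Lambda')\equiv\delta\,\kappa(\Lambda)\pmod N.\tag{4.1}$$

Translating $\Lambda$ does not change $\kappa(\Lambda)$, and $r$ is invertible modulo $N$. So we may assume $A,A'\in\mathrm{SL}_r$. We have

$$f(gAq)=f(\theta gq)=\varphi_q(g)\,\theta f(q)=\varphi_q(g)A'f(q).$$

Hence $\tilde\varphi_q(gA)=\omega\,\tilde\varphi_q(g)A'$ for a constant $r$-th root of unity $\omega$. Iterating $N$ times gives $\omega^N=1$, so $\omega=1$.

Thus $\tilde\varphi_q$ is equivariant for the two actions of $\mathbb Z/N$ by right multiplication. It induces a fibre-preserving map between the associated $\mathrm{SL}_r$-bundles over the classifying space $B(\mathbb Z/N)$. The fibre is 2-connected, and a fixed generator of its third cohomology transgresses to the second Chern class. Naturality of transgression gives

$$c_2(A')=\delta\,c_2(A)\quad\text{in }H^4(B(\mathbb Z/N);\mathbb Z)=(\mathbb Z/N)\,x^2,$$

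where $x$ is the first Chern class of the character $1\mapsto\zeta$. Since $\sum_{a\in\Lambda} a\equiv0\pmod N$,

$$c_2(A)=\sum_{a<b}ab\;x^2=-(2r)^{-1}\kappa(\Lambda)\,x^2,$$

and similarly for $A'$. This proves (4.1).

**Step 3: two symmetric configurations.** The number $2r-1$ is odd and at least $5$. Choose $(N,p,j)$ as follows.

- If $2r-1$ has a prime factor $p\ge5$, take $N=p$ and $j=2$. Then $p$ divides none of $r-1,r,r+1$.
- Otherwise $9\mid2r-1$. Take $N=9$, $p=3$ and $j=3$. Then $r\equiv5\pmod9$.

Let the coordinates of $t\in\mathbb C^n$ be $0$ and the numbers $s_c\zeta^e$, for $1\le c\le(n-1)/N$ and $0\le e<N$. For general $s_c\in\mathbb C$ they are distinct.

We check that $h_j((t_i)_{i\in I})$ is a nonzero polynomial in the $s_c$, for each $r$-set $I$. Set all $s_c=1$ and apply the ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_p$ with $\zeta\mapsto1$. The result is $\binom{k+j-1}{j}$, where $k\in\{r-1,r\}$ counts the nonzero $t_i$ with $i\in I$. In the first case this is $\binom r2$ or $\binom{r+1}2$. In the second it is $\binom{r+1}3$ or $\binom{r+2}3$. None of these is divisible by $p$.

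Fix general $s_c$, and let $l\in\{0,j\}$. By (2.1), the matrix $(t_i^a)_{a\in\Lambda_l,\,i\in[n]}$ represents a configuration $q^{(l)}\in\mathcal E^n(\mathbb P^m)$.

Let $\theta$ be the permutation with $\theta t=\zeta t$. The vectors $(t_i^a)_{i\in[n]}$, for $0\le a\le n-1$, form a basis of $\mathbb C^n$, and $\theta$ multiplies the $a$-th one by $\zeta^a$. The row space $R$ of our matrix is spanned by those with $a\in\Lambda_l$.

On $R^\perp\cong(\mathbb C^n/R)^*$, the eigenvalues of $\theta$ are $\zeta^{-a}=\zeta^{n-1-a}$ for the remaining $a$. Hence Step 2 applies to $q^{(l)}$ with

$$\Lambda=\Lambda_l,\qquad\Lambda'=\Lambda_l':=\{0,\dots,r\}\setminus\{r-l\}.$$

**Step 4: the contradiction.** We have $\Lambda_0'=\Lambda_0$, and $\kappa(\Lambda_0)=r^2(r^2-1)/12$ is prime to $p$ in both cases. So (4.1) for $q^{(0)}$ gives $\delta\equiv1\pmod N$.

The sets $\Lambda_j$ and $\Lambda_j'$ have the same sum. Therefore

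$$\kappa(\Lambda_j)-\kappa(\Lambda_j')=r\big[(r-1+j)^2-(r-1)^2-r^2+(r-j)^2\big]=2rj(j-1).$$

By (4.1) for $q^{(j)}$, this number is divisible by $N$. But $p\nmid4r$ in the first case, and $9\nmid12r$ in the second. ∎

## 5. Theorem A for affine space

Write $\mathbf 1=(1,\dots,1)$, and let a dot denote coordinatewise multiplication in $\mathbb C^n$.

Let $R,R'$ be $r$-dimensional subspaces whose Plücker coordinates are all nonzero. If $u\cdot R=R'$, then $u\in(\mathbb C^*)^n$ is unique up to a scalar. Indeed, for any $(r-1)$-set $J$ avoiding $i$ and $j$,

$$\frac{u_i}{u_j}=\frac{\Delta_{Ji}(R')\,\Delta_{Jj}(R)}{\Delta_{Jj}(R')\,\Delta_{Ji}(R)}.\tag{5.1}$$

**Lemma 5.1.** *Let $u:\mathcal E^n(\mathbb C^m)\to(\mathbb C^*)^n$ be holomorphic, and suppose the induced map $[u]$ to $\mathbb P^{n-1}$ commutes with $\mathfrak S_n$.*

- (a) *If $u(q)\in R(q)$ for all $q$, then $[u]\equiv[\mathbf 1]$.*
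- (b) *It is impossible that $u(q)\in R(q)^\perp$ for all $q$.*

Part (a) says that the hyperplane at infinity is the only symmetric holomorphic choice of a hyperplane missing the configuration.

*Proof.* In case (a), choose an $(r+1)$-set $K$ with $1\in K$ and $2\notin K$. In case (b), choose an $(r-1)$-set $J$ with $2\in J$ and $1\notin J$. The respective hypotheses give

$$\sum_{i\in K}\pm\Delta_{K\setminus i}\,u_i=0,\qquad\qquad\sum_{i\notin J}\Delta_{Ji}\,u_i=0.\tag{5.2}$$

By Corollary 2.2, some ratio $u_i/u_j$ with $i\ne j$ is a monomial. By equivariance all of them are.

If $I$ contains both or neither of $i,j$, the transposition $(i\,j)$ fixes $I$ and inverts $u_i/u_j$. So $\Delta_I$ does not occur in $u_i/u_j$. If $i\in I$ and $j\notin I$, the exponent of $\Delta_I$ in $u_i/u_j$ is an integer $k$ independent of $(i,j,I)$, by transitivity. After dividing $u$ by a common factor, we therefore have

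$$u_i=c_iD_i^{\,k},\qquad D_i=\prod_{I\ni i}\Delta_I,\qquad c_i\in\mathbb C^*.$$

Fix $q_2,\dots,q_n$ in general position and a general vector $v$. Consider two degenerations as $\varepsilon\to0$.

- For $q_1=v/\varepsilon$, the order of $\Delta_I$ in $\varepsilon$ is $-1$ if $1\in I$, and $0$ otherwise.
- For $q_1=q_2+\varepsilon v$, the order is $1$ if $\{1,2\}\subset I$, and $0$ otherwise.

For $j\ge3$, the orders of $D_1/D_j$ are respectively $-a$ and $b$, where

$$a=\binom{n-2}{r-1}\ge r\ge3,\qquad b=\binom{n-3}{r-2}\ge r-1\ge2.$$

In each relation (5.2), the ratio of the term $i=1$ to any other term has the following order.

| | $q_1=v/\varepsilon$ | $q_1=q_2+\varepsilon v$ |
|---|---|---|
| case (a) | $1-ka$ | $kb$ |
| case (b) | $-1-ka$ | $1+kb$ |

No term of a vanishing sum has smaller order than all the others. So these orders are nonnegative.

In case (b) we get $k\le-1$ and $kb\ge-1$, which is impossible. In case (a) we get $k=0$. Then $[u]$ is a constant point of $\mathbb P^{n-1}$ fixed by $\mathfrak S_n$, so it is $[\mathbf 1]$. ∎

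*Proof of Theorem A for $X=\mathbb C^m$.* Normalize $f$ as in Proposition 3.1. For each $q$ there is $u(q)\in(\mathbb C^*)^n$, with $u_1(q)=1$, such that

$$u(q)\cdot R(f(q))=R(q)\ \text{ in case (I)},\qquad u(q)\cdot R(f(q))=R(q)^\perp\ \text{ in case (II)}.$$

By (5.1), $u$ is holomorphic. By uniqueness, $[u]$ commutes with $\mathfrak S_n$. Since $\mathbf 1\in R(f(q))$, the vector $u(q)$ lies in $R(q)$ or in $R(q)^\perp$, respectively.

Lemma 5.1 excludes case (II), and gives $R(f(q))=R(q)$ in case (I). This equality says that an affine transformation carries $q$ to $f(q)$. So $\tau(q)$ is affine. ∎

## 6. The fundamental group

Let $B_n$ be Artin's braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$. We use four known results.

- **Zariski [Z].** The inclusion of a general line section into the complement of an algebraic hypersurface in $\mathbb C^n$ is surjective on $\pi_1$.
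- **Nori [N, Lemma 1.5(C)].** Let $Y\to B$ be a dominant morphism of smooth irreducible quasi-projective varieties. Suppose that, outside a closed subset of codimension at least two in $B$, each fibre is irreducible and contains a point where the morphism is smooth. Then $\pi_1(Y_b)\to\pi_1(Y)\to\pi_1(B)\to1$ is exact for general $b$.
- **Gorin–Lin [GL].** For $n\ge5$, the commutator subgroup of $B_n$ is perfect.
- **Kolay [K, Theorem 1]**, extending results of Artin and Lin. For $n\ge5$, a noncyclic quotient of $B_n$ of order at most $n!$ can be identified with $\mathfrak S_n$ so that $\sigma_i\mapsto(i\ \,i+1)$.

**Lemma 6.1.** *Fix $t\in\mathbb C^n$ such that the $t_i$ are distinct and the sums $t_I$, $|I|=r$, are distinct. Then the map*

$$\Phi(t,\cdot):\mathbb C\setminus\{t_I\}_I\longrightarrow\mathcal E^n(\mathbb C^m)$$

*is surjective on $\pi_1$.*

*Proof.* Write a point of $(\mathbb C^m)^n$ as $(x,y)$, where $y\in\mathbb C^n$ collects the last coordinates and $x\in(\mathbb C^{m-1})^n$ the others. Each $\Delta_I(x,y)$ is linear in $y$. Since $\Delta_I$ is irreducible, the set of $x$ with $\Delta_I(x,\cdot)\equiv0$ has codimension at least two.

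Outside these sets, the fibres of the smooth projection $\mathcal E^n(\mathbb C^m)\to(\mathbb C^{m-1})^n$ are nonempty Zariski open subsets of $\mathbb C^n$. By Nori's lemma, a general fibre surjects on $\pi_1(\mathcal E^n(\mathbb C^m))$. By Zariski's theorem, so does a general line section of that fibre.

Consider the parametrized lines $z\mapsto(x,y+zy')$ on which $\prod_I\Delta_I$ has exactly $\binom nr$ distinct roots. They form a nonempty Zariski open, hence connected, set of triples $(x,y,y')$. The corresponding punctured lines form a locally trivial bundle over this set, mapping to $\mathcal E^n(\mathbb C^m)$. One of them surjects on $\pi_1$, so all do. By (2.2), $\Phi(t,\cdot)$ is one of them. ∎

**Proposition 6.2.** *There are a homomorphism $\beta:B_n\to\Gamma$, compatible with the projections to $\mathfrak S_n$, and an element $\mu\in P$ with the following properties, where $s_i=\beta(\sigma_i)$.*

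1. *The conjugates of $\mu$ by $\beta(B_n)$ generate $P$. Hence $s_1,\dots,s_{n-1},\mu$ generate $\Gamma$.*
2. *The element $\mu$ commutes with $s_i$ for every $i\ne r$.*
3. *For some $\mu'\in\{s_r\mu s_r^{-1},\,s_r^{-1}\mu s_r\}$, the element $s_r$ commutes with $\mu\mu'$ or with $\mu'\mu$.*

*Proof.* The affine configuration spaces are Zariski open in the projective ones, so the inclusions are surjective on $\pi_1$. It suffices to treat $X=\mathbb C^m$.

Let

$$Z=\{(t,z):t_i\ne t_j\text{ for }i\ne j,\quad z\ne t_I\text{ for all }I\}.$$

By (2.2), $\Phi$ induces a map $Z/\mathfrak S_n\to\mathcal C^n(\mathbb C^m)$. We construct loops in $Z/\mathfrak S_n$ and push them forward.

Let $Z^+\subset Z$ be defined by $\operatorname{Re}z>\max_I\operatorname{Re}t_I$. Then $Z^+/\mathfrak S_n$ is the product of the unordered configuration space of $\mathbb C$ with a half-plane. Its fundamental group is $B_n$, and this defines $\beta$.

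Call $t$ *sorted* if $\operatorname{Re}t_1>\dots>\operatorname{Re}t_n$. The part of $Z^+$ with $t$ sorted is convex, and serves as base point.

Call $I$ *visible* at $t$ if the ray $t_I+[0,\infty)$ contains no $t_J$ with $J\ne I$. In that case, let $\ell(t,I)$ be the following loop in the $z$-plane. It starts far to the right on this ray, runs left along it, circles $t_I$ once counterclockwise, and returns.

As $t$ moves with $I$ remaining visible, this loop can be deformed continuously, with its starting point in $Z^+$. This gives the following rule.

> (∗) Suppose a motion of distinct points starts at a sorted $t$, keeps $I$ visible, and ends at a permutation of a sorted $t'$. Let $b$ be its braid, and let $I'$ be the set $I$ in the new labelling. Then $\ell(t,I)=\beta(b)\,\ell(t',I')\,\beta(b)^{-1}$.

Put $I_0=\{1,\dots,r\}$. For sorted $t$, the sum $t_{I_0}$ lies strictly to the right of all other sums. So $\mu=\ell(t,I_0)$ is defined, and does not depend on the sorted $t$.

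Now fix a sorted $t$ for which the $\operatorname{Im}t_i$ are distinct and the $\operatorname{Im}t_I$ are distinct. Under any *horizontal* motion of the $t_i$, the points remain distinct and every $I$ remains visible.

(1) The loops $\ell(t,I)$ generate the fundamental group of the punctured $z$-plane. By Lemma 6.1 they generate $P$. Given $I$, move the points horizontally until their real parts are distinct and those indexed by $I$ are the $r$ rightmost. By (∗), $\ell(t,I)$ is a $\beta(B_n)$-conjugate of $\mu$.

(2) Exchange the real parts of $t_i$ and $t_{i+1}$ by a straight horizontal motion. Its braid is $\sigma_i^{\pm1}$. If $i\ne r$, the relabelling preserves $I_0$. So (∗) gives $\mu=s_i^{\pm1}\mu s_i^{\mp1}$.

(3) Perform the same motion with $i=r$, and put $I_1=\{1,\dots,r-1,r+1\}$. By (∗), $\mu'=\ell(t,I_1)$ equals $s_r^{\pm1}\mu s_r^{\mp1}$.

Throughout this motion, $t_{I_0}$ and $t_{I_1}$ lie strictly to the right of all other sums. Take a large rectangle whose left side separates these two sums from the rest. Let $\nu$ be its counterclockwise boundary, based on its right side. The rectangle can be moved continuously during the motion and returned to its original position. So $s_r$ commutes with $\nu$. Finally, $\nu$ is the product of $\mu$ and $\mu'$ in some order. ∎

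*Proof of Theorem C.* We first observe that if a homomorphism $\phi$ on $\Gamma$ has abelian image on $\beta(B_n)$, then its whole image is abelian. Indeed, the braid relations make all the $\phi(s_i)$ equal. They commute with $\phi(\mu)$ by property (2), and together these elements generate the image by property (1).

Since $B_n'$ is perfect, the image of $B_n$ in $\Gamma/\Gamma''$ is abelian. By the observation, $\Gamma/\Gamma''$ is abelian. Thus $\Gamma'=\Gamma''$.

Now let $\phi$ map $\Gamma$ onto a nonabelian group of order at most $n!$. By the observation, $\phi\beta$ has noncyclic image. By Kolay's theorem, we may identify the target with $\mathfrak S_n$ so that $\phi(s_i)=(i\ \,i+1)$.

By property (2), $\phi(\mu)$ centralizes $\mathfrak S_r\times\mathfrak S_{n-r}$. Since $r\ge3$, it fixes $1,\dots,r$, and so lies in the centre of $\mathfrak S_{n-r}$. Thus either $\phi(\mu)=1$, or $n=r+2$ and $\phi(\mu)=(r+1\ \,r+2)$.

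In the second case $\phi(\mu')=(r\ \,r+2)$. Both $\phi(\mu\mu')$ and $\phi(\mu'\mu)$ are then 3-cycles on $\{r,r+1,r+2\}$. Neither commutes with $(r\ \,r+1)$, contradicting property (3).

Hence $\phi(\mu)=1$, and $P\subset\ker\phi$ by property (1). Both subgroups have index $n!$, so they are equal. ∎

## 7. Proof of Theorem B

### Parts (1) and (3)

Let $F:\mathcal C^n(X)\to\mathcal C^k(X')$ be a map as in (1) or (3), so that $k\le n$. Let $\phi:\Gamma\to\mathfrak S_k$ be $F_*$ followed by the natural projection. Let $Y\to\mathcal C^n(X)$ be the finite cover with group $\ker\phi$. By the Riemann existence theorem, $Y$ is a smooth connected quasi-projective variety. The map $F$ lifts to a holomorphic map $f:Y\to\mathcal E^k(X')$.

*Suppose the image of $\phi$ is nonabelian.* By Theorem C, $\ker\phi=P$. So $k=n$, we are in the situation of (1), and $Y=\mathcal E^n(X)$.

For each permutation $\sigma$, the maps $f\circ\sigma$ and $f$ lift the same map. Hence $f\circ\sigma=\alpha(\sigma)\circ f$ for an endomorphism $\alpha$ of $\mathfrak S_n$. The map $f$ descends to $\mathcal E^n(X)/\ker\alpha$, so the fundamental group of this quotient lies in $\ker\phi=P$. Thus $\alpha$ is injective, and $f$ is strictly equivariant. By Theorem A, $f$ is tame, and so is $F$.

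*Suppose the image of $\phi$ is abelian.* Then $\Gamma'\subset\pi_1(Y)$. For any cross ratio $\lambda$, consider the homomorphism

$$(\lambda\circ f)_*:\pi_1(Y)\to\pi_1(\mathbb C\setminus\{0,1\}).$$

The target is free, so the perfect group $\Gamma'$ lies in the kernel. The image is therefore abelian, hence cyclic.

Consequently $\lambda\circ f$ lifts to a cover of $\mathbb C\setminus\{0,1\}$ with trivial or infinite cyclic fundamental group. Such a cover is a disc, a punctured disc or a bounded annulus. Bounded holomorphic functions on $Y$ are constant, so $\lambda\circ f$ is constant. By §2.1, $F$ is degenerate.

This proves (1) and (3). A tame map induces the identity on the infinite set of projective equivalence classes, so it is never degenerate.

### Part (2)

The function $\mathcal D=\prod_I\Delta_I^2$ is a nonconstant, nowhere vanishing regular function on $\mathcal C^n(\mathbb C^m)$. Its class spans

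$$H^1(\mathcal C^n(\mathbb C^m);\mathbb Q)=H^1(\mathcal E^n(\mathbb C^m);\mathbb Q)^{\mathfrak S_n}.$$

Let $F$ be a degenerate self-map, and take $Y$ and $f$ as above. Since $F$ is not tame, $\Gamma'\subset\pi_1(Y)$. As $\Gamma'$ is perfect, it is the commutator subgroup of $\pi_1(Y)$. So $H_1(Y;\mathbb Z)$ is a finite-index subgroup of $\Gamma/\Gamma'$, and the class of $\mathcal D$ also spans $H^1(Y;\mathbb Q)$.

Fix $y_0\in Y$ and put $R=R(f(y_0))$. All the ordered configurations $f(y)$ are projectively equivalent. By (5.1), there is a holomorphic map $u:Y\to(\mathbb C^*)^n$ with

$$u(y)\cdot R(f(y))=R.$$

In particular $u(y)\in R$.

By the description of $H^1(Y;\mathbb Q)$, we have $u_i^N=\mathcal D^{k_i}e^{N\psi_i}$ for some integers $N\ge1$ and $k_i$, and holomorphic functions $\psi_i$. Replace $Y$ by a connected finite cover on which $w=\mathcal D^{1/N}$ is a regular function. After adjusting the $\psi_i$ by constants, $u_i=w^{k_i}e^{\psi_i}$.

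Pairwise nonproportional functions of the form $w^ke^\psi$ are linearly independent. To see this, group them by $\psi$ modulo constants, apply Lemma 2.1, and use that distinct powers of $w$ are linearly independent.

We finish with the classical argument for maps omitting $2m+1$ hyperplanes (compare [G]). Partition $[n]$ into classes $A$ according to proportionality of the $u_i$. Then $u=\sum_Au_A\,c_A$, where the $u_A$ are linearly independent functions and $c_A\in\mathbb C^n$ is a constant vector with support $A$. Since $u(y)\in R$ for all $y$, each $c_A$ lies in $R$.

A nonzero vector of $R$ has at most $m$ zero coordinates. Two distinct classes would therefore give $n\le2m$. So if $n\ge2m+1$, the map $[u]$ is constant. Then $R(f(y))$ is constant, and the image of $F$ lies in one affine orbit.

Finally, suppose $n\le2m$. Split $[n]=A\sqcup A'$ with $1\le|A|,|A'|\le m$, and fix $R=R(q)$ for some $q\in\mathcal E^n(\mathbb C^m)$. Any $r$ columns of the matrix of $q$ are independent. So $R$ contains vectors $c$ and $c'$ with supports exactly $A$ and $A'$. Complete them to a basis $c,c',b_2,\dots,b_m$ of $R$, and put

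$$q_i(z)=\frac{(c_i',\,b_{2,i},\dots,b_{m,i})}{c_i+e^zc_i'}\qquad(z\in\mathbb C).$$

The denominators never vanish, and all the configurations $q(z)$ are projectively equivalent to $q$. Moreover,

$$\Delta_I(q(z))=\gamma_I\,e^{-z|I\cap A'|}$$

with constants $\gamma_I\ne0$.

Choose $I,J$ with $|I\cap A'|\ne|J\cap A'|$. The affine invariant $\Delta_I/\Delta_J$ is nonconstant along $q(z)$. Therefore

$$\xi\longmapsto\{q_1(\mathcal D(\xi)),\dots,q_n(\mathcal D(\xi))\}$$

is a degenerate holomorphic self-map of $\mathcal C^n(\mathbb C^m)$ whose image meets infinitely many affine orbits. ∎
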